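\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\subjclass[2010]{32W20, 32U05, 32Q15}
\keywords{Big class, geodesic, Darvas metric, conservation law, contact set}

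\begin{document}

\title[Geodesic distance and conservation of velocity]{Geodesic distance and conservation of velocity in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that along every plurisubharmonic geodesic of full Monge-Amp\`ere mass, in any big class, the joint distribution of the left and right velocities is the same at all interior times. We also prove an exact formula for the Darvas distance between arbitrary finite energy potentials, in terms of a measure-valued velocity that satisfies a Brunn-Minkowski inequality. No entropy, absolute continuity or boundedness assumption is made. We deduce necessary and sufficient conditions for the classical geodesic distance formula, in answer to a question of Di Nezza and Lu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$. Darvas \cite{Dar15} generalized Mabuchi's metric on the space of K\"ahler potentials to a family of distances $d_p$, $p\geq 1$, and identified the completions with the finite energy classes $\cE^p(X,\omega)$. These distances have since been defined on $\cE^p(X,\theta)$ for every smooth closed real $(1,1)$-form $\theta$ whose class is big: see \cite{DDL18b} for $p=1$, \cite{DNL20} for big and nef classes, and Gupta \cite{Gup25} in general. We fix such a form and scale it so that $\vol(\theta)=1$. For $u$ in the full mass class $\cE(X,\theta)$, the Monge-Amp\`ere measure $\theta_u^n$ is then a probability measure, and we can speak of the law of a function under $\theta_u^n$.

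Let $(u_t)_{t\in[0,1]}$ be the plurisubharmonic (psh) geodesic from $u_0$ to $u_1$. For regular endpoints in a K\"ahler class, Chen \cite{Chen00} and Darvas \cite{Dar15} proved that
\begin{equation}\label{eq: classical}
d_p^p(u_0,u_1)=\int_X|\dot u_t|^p\,\theta_{u_t}^n
\end{equation}
for all $t\in[0,1]$, and Berndtsson \cite{Bern09} found that the whole law of $\dot u_t$ under $\theta^n_{u_t}$ is independent of $t$. A general geodesic is only convex in $t$, with one-sided derivatives $\dot u_t^-\leq\dot u_t^+$. We say that \eqref{eq: classical} \emph{holds at} $t$ if $\dot u_t$ exists $\theta_{u_t}^n$-almost everywhere and the two sides agree; at $t=0,1$ the derivative is one-sided. This can fail for Lipschitz geodesics, at the endpoints \cite[Section 7]{Dar17} and also at every interior time \cite[Example 5.4]{Lem20}. Di Nezza and Lu raised the following problem in \cite[Question 1.1]{DNL22}.

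\begin{quest}\label{question}
For which finite energy endpoints is \eqref{eq: classical} valid?
\end{quest}

Their main result \cite[Theorem 1.2]{DNL22} assumes that $\{\theta\}$ is big and nef, that $\theta_{u_0}^n$ and $\theta_{u_1}^n$ have finite entropy, and that $u_0-u_1$ is bounded. It asserts that the right-hand side of \eqref{eq: classical} is constant in $t$, and that \eqref{eq: classical} holds when $u_0,u_1\in\cE^p(X,\theta)$. Under the same assumptions on the endpoints, Di Nezza, Trapani and Trusiani \cite{DTT24} treated big classes for which a certain invariant of Fujita approximations is finite. For arbitrary geodesics in a K\"ahler class, Lempert \cite{Lem22} defined a substitute for the law of the velocity, the \emph{rise}, as a limit along regular approximations. The rise computes $d_p$, but it need not have the law of either $\dot u_t^-$ or $\dot u_t^+$.

Our first result is that, at interior times, the conservation law needs no hypothesis at all.

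\begin{theorem}\label{thm: conservation}
Let $(u_t)$ be the psh geodesic joining any $u_0,u_1\in\cE(X,\theta)$. The law of the pair $(\dot u_t^-,\dot u_t^+)$ under $\theta_{u_t}^n$ is independent of $t\in(0,1)$. In particular, for every $p>0$, each of the integrals
\[
\int_X|\dot u_t^-|^p\,\theta_{u_t}^n,\qquad \int_X|\dot u_t^+|^p\,\theta_{u_t}^n
\]
is constant on $(0,1)$.
\end{theorem}

The two constants may differ from each other and from $d_p^p(u_0,u_1)$. To recover the distance one has to spread the velocity over the interval between $\dot u_t^-$ and $\dot u_t^+$. For a compact interval $I\subset\bR$, set
\begin{equation}\label{eq: wI}
w_t^I:=\max_{\tau\in I}\big(P_\theta(u_0,u_1-\tau)+t\tau\big),
\end{equation}
where $P_\theta$ is the rooftop envelope. This is a $\theta$-psh function lying below $u_t$. The next statement, which contains Theorem \ref{thm: conservation}, is our main result.

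\begin{theorem}\label{thm: main}
Let $u_0,u_1\in\cE(X,\theta)$. For each $t\in(0,1)$ there is a measurable family $(\nu_{t,x})_{x\in X}$ of probability measures on $\bR$, unique up to a $\theta_{u_t}^n$-null set, such that
\begin{equation}\label{eq: def nu}
\one_{\{w_t^I=u_t\}}\,\theta_{w_t^I}^n=\nu_{t,\cdot}(I)\,\theta_{u_t}^n\qquad\text{for every compact interval } I.
\end{equation}
These families have the following properties.
\begin{enumerate}
\item[(i)] For $\theta_{u_t}^n$-almost every $x$, the support of $\nu_{t,x}$ is $[\dot u_t^-(x),\dot u_t^+(x)]$. If this interval is not a point, $\nu_{t,x}$ has a density $g$ on it, with $g$ constant if $n=1$ and $g^{1/(n-1)}$ concave if $n\geq2$.
\item[(ii)] For $0<s<t<1$ there is a probability measure $\pi$ on $X\times X$, with marginals $\theta_{u_s}^n$ and $\theta_{u_t}^n$, such that $\nu_{s,x}=\nu_{t,y}$ for $\pi$-almost every $(x,y)$. In particular, the average $\nu:=\int_X\nu_{t,x}\,\theta_{u_t}^n(x)$ is independent of $t$.
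\item[(iii)] If $p\geq1$ and $u_0,u_1\in\cE^p(X,\theta)$, then for every $t\in(0,1)$,
\[
d_p^p(u_0,u_1)=\int_X\left(\int_\bR|\tau|^p\,d\nu_{t,x}(\tau)\right)\theta_{u_t}^n(x).
\]
\end{enumerate}
\end{theorem}

Every measure allowed by (i) does occur (Example \ref{ex: body}). On a Riemann surface, (i) and (iii) say that \eqref{eq: classical} becomes true for all geodesics, at all interior times, once $|\dot u_t|^p$ is read as the mean of $|\tau|^p$ over $[\dot u_t^-,\dot u_t^+]$. In any dimension they compare $d_p$ with the one-sided velocities, with optimal constants (Corollary \ref{cor: sharp}). They also lead to the following answer to Question \ref{question}.

\begin{theorem}\label{thm: criterion}
Let $p\geq 1$ and $u_0,u_1\in\cE^p(X,\theta)$. Then \eqref{eq: classical} holds at every $t\in(0,1)$ if and only if $\dot u_s^-=\dot u_s^+$ $\theta_{u_s}^n$-almost everywhere for one $s\in(0,1)$. Moreover, the following are equivalent:
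\begin{enumerate}
\item[(1)] $\int_X\dot u_0\,\theta_{u_0}^n=\int_X\dot u_1\,\theta_{u_1}^n$;
\item[(2)] for every $t\in[0,1]$, $\dot u_t$ exists $\theta_{u_t}^n$-almost everywhere and has law $\nu$;
\item[(3)] for every $c\in\bR$, \eqref{eq: classical} holds for the pair $(u_0,u_1+c)$ at every $t\in[0,1]$.
\end{enumerate}
\end{theorem}

Example \ref{ex: endpoint} shows that the endpoints cannot be included in Theorem \ref{thm: conservation}, and that the constants $c$ cannot be omitted in (3). Failure of \eqref{eq: classical} at interior times forces strong singularities: for almost every $t$, the measure $\theta_{u_t}^n$ must then charge a set of finite $(2n-1)$-dimensional Hausdorff measure (Corollary \ref{cor: Hausdorff}).

Di Nezza and Lu applied their formula to contact sets, extending \cite{DNT21}. We show that the two problems are equivalent.

\begin{prop}\label{prop: contact}
For $v\in\cE(X,\theta)$ the following are equivalent:
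\begin{enumerate}
\item[(a)] $\one_{\{w=v\}}\theta_w^n=\one_{\{w=v\}}\theta_v^n$ for every $\theta$-psh function $w\leq v$;
\item[(b)] whenever a psh geodesic in $\cE(X,\theta)$ satisfies $u_s=v$ for some $s\in[0,1]$, the derivative $\dot u_t$ exists $\theta_{u_t}^n$-almost everywhere and has law $\nu$ for all $t\in(0,1)\cup\{s\}$.
\end{enumerate}
Both hold if $\theta_v^n$ is absolutely continuous with respect to $\omega^n$.
\end{prop}

Measures of finite entropy are absolutely continuous, so the distance formulas of \cite{DNL22,DTT24} are special cases of these results.

The proofs in \cite{DNL22,DTT24} control the density of $\theta_{u_t}^n$ by means of the K-energy, which is infinite when the measures are singular. We work instead with the densities of Monge-Amp\`ere measures on contact sets. The measure $\pi$ is obtained by differentiating the geodesic with respect to its boundary data. It plays the role of harmonic measure on the leaves of the Monge-Amp\`ere foliation, which need not exist here.

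Several ingredients are borrowed. The Legendre transform in $t$ was brought to this subject by Ross and Witt Nystr\"om \cite{RWN14} and by Darvas \cite{Dar17}. The differentiation of envelopes is in the spirit of Berman and Boucksom \cite{BB10}. The concavity in (i) is a pointwise relative of the known concavity of tails of Duistermaat-Heckman measures \cite{BHJ17}, and it rests on Dinew's inequality \cite{Din09}.

\section{Preliminaries}

\subsection{Quasi-plurisubharmonic functions}
We write $\PSH(X,\theta)$ for the set of $\theta$-psh functions and $V_\theta$ for its largest nonpositive element. The function $V_\theta$ is locally bounded on the ample locus of $\{\theta\}$, a Zariski open set. Products of the currents $\theta_u=\theta+dd^cu$ are the non-pluripolar products of \cite{BEGZ10}. The class $\cE=\cE(X,\theta)$ consists of the $u$ with $\int_X\theta_u^n=1$, and $\cE^p(X,\theta)$ of the $u\in\cE$ with $\int_X|u-V_\theta|^p\theta_u^n<\infty$. A $\theta$-psh function that is less singular than an element of $\cE$ belongs to $\cE$. We abbreviate $\theta_u^n(\{v=w\})$ to $\theta_u^n(v=w)$.

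We use the following standard facts.
\begin{enumerate}
\item[(P1)] The products are multilinear, put no mass on pluripolar sets, and are local in the plurifine topology, in which the sets $\{u<v\}$ are open \cite[Section 1]{BEGZ10}.
\item[(P2)] If $w\leq u$ are $\theta$-psh, then $\one_{\{w=u\}}\theta_w^n\leq\one_{\{w=u\}}\theta_u^n$; see \cite[Lemma 2.5]{DNL22}.
\item[(P3)] If $\theta_{v_j}^n\geq f_j\mu$ for $j=1,\dots,n$, with $\mu$ a positive measure and $f_j\geq0$, then $\theta_{v_1}\wedge\dots\wedge\theta_{v_n}\geq(f_1\cdots f_n)^{1/n}\mu$. The same holds for bounded psh functions on a ball \cite{Din09}, \cite[Proposition 1.11]{BEGZ10}.
\item[(P4)] If $u,v\in\cE$, then $\theta_v^n(u<v)\leq\theta_u^n(u<v)$ \cite[Section 2]{BEGZ10}.
\item[(P5)] Let $v_j,v\in\cE$, and let $f_j,f$ be uniformly bounded quasi-continuous functions. If $v_j\to v$ and $f_j\to f$ in capacity, then $\int_Xf_j\theta_{v_j}^n\to\int_Xf\theta_v^n$ \cite[Theorem 2.6]{DDL23}.
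\end{enumerate}
Recall that $\theta$-psh functions are quasi-continuous, and that decreasing convergence implies convergence in capacity.

We also need the valuation property of the Monge-Amp\`ere operator. For continuous functions it was derived by Alesker \cite{Ale05} from a formula of B\l ocki \cite{Blo00}.

\begin{lemma}\label{lem: valuation}
If $v$, $w$ and $\min(v,w)$ belong to $\PSH(X,\theta)$, then
\[
\theta_{\max(v,w)}^n+\theta_{\min(v,w)}^n=\theta_v^n+\theta_w^n.
\]
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Taking the maximum with $V_\theta-k$ commutes with $\max$ and $\min$. By (P1), we may thus work on the ample locus and assume that $v,w$ are locally bounded there. Put $\varphi=\max(v,w)$, $f=\varphi-v$ and $g=\varphi-w$, so that $\min(v,w)=\varphi-f-g$. The polynomial
\[
Z^n+(Z-F-G)^n-(Z-F)^n-(Z-G)^n
\]
is divisible by $FG$. Hence it suffices to show that $dd^cf\wedge dd^cg\wedge T=0$ when $T$ is a product of $n-2$ currents taken from $\theta_\varphi,\theta_v,\theta_w$. On the plurifine open set $\{v<w\}$ we have $\varphi=w$, so $dd^cg\wedge T$ vanishes there. Outside this set $f=0$. Therefore $f\,dd^cg\wedge T=0$, and we apply $dd^c$.
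\end{proof}

\subsection{Quasi-plurisubharmonic envelopes}
For a function $f$ on $X$, let $P_\theta(f)$ be the largest $\theta$-psh function that is $\leq f$ outside a pluripolar set, and let $P_\theta(u,v)=P_\theta(\min(u,v))$. If $f$ is quasi-continuous and $P_\theta(f)\in\PSH(X,\theta)$, then
\begin{equation}\label{eq: orthogonality}
\theta_{P_\theta(f)}^n\ \text{ is carried by }\ \{P_\theta(f)=f\};
\end{equation}
see \cite{GLZ19} and \cite[Lemma 2.7]{DNL22}. If $u,v\in\cE$, then $P_\theta(u,v)\in\cE$ \cite{DDL18a}; in particular $\cE$ is convex. By \eqref{eq: orthogonality} and (P2),
\begin{equation}\label{eq: rooftop}
\theta_{P_\theta(u,v)}^n\leq\one_{\{P_\theta(u,v)=u\}}\theta_u^n+\one_{\{P_\theta(u,v)=v\}}\theta_v^n.
\end{equation}
Finally, Di Nezza and Trapani \cite{DNT21} proved that, for $f$ smooth and $w\leq f$ $\theta$-psh,
\begin{equation}\label{eq: DNT}
\one_{\{w=f\}}\theta_w^n=\one_{\{w=f\}}(\theta+dd^cf)^n.
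\end{equation}

\subsection{Plurisubharmonic geodesics}
A \emph{subgeodesic} is a family $(w_t)_{t\in[0,1]}$ in $\PSH(X,\theta)$ such that $(x,z)\mapsto w_{\re z}(x)$ is $\theta$-psh on $X\times\{0<\re z<1\}$, and $\limsup_{t\to i}w_t\leq w_i$ pointwise for $i=0,1$. It is convex in $t$. The \emph{psh geodesic} joining $u_0,u_1\in\cE$ is the largest subgeodesic with these endpoints. It lies above $P_\theta(u_0,u_1)$, hence in $\cE$, and its restrictions to subintervals are again geodesics. We refer to \cite{DDL18a} and \cite[Section 2]{Gup25}.

It is immediate from the definition that $u_t$ is nondecreasing and concave as a function of $(u_0,u_1)$, that it is continuous along decreasing sequences of endpoints, and that adding a constant $c$ to $u_1$ adds $tc$ to $u_t$. Kiselman's minimum principle \cite{Kis78} gives the well-known identity
\begin{equation}\label{eq: Legendre}
\psi_\tau:=P_\theta(u_0,u_1-\tau)=\inf_{t\in[0,1]}(u_t-t\tau),\qquad\tau\in\bR.
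\end{equation}

Pointwise statements about the geodesic always refer to the plurifine open set $\{\psi_0>-\infty\}$, whose complement is pluripolar. On this set $t\mapsto u_t(x)$ is finite and convex on $[0,1]$. For $0<t<1$ we put
\[
J_t(x):=[\dot u_t^-(x),\dot u_t^+(x)].
\]
The derivatives $\dot u_0\in[-\infty,\infty)$ and $\dot u_1\in(-\infty,\infty]$ are the limits of the one-sided difference quotients. By \eqref{eq: Legendre},
\begin{equation}\label{eq: level sets}
\{\dot u_0\geq\tau\}=\{\psi_\tau=u_0\},\qquad\{\dot u_1\leq\tau\}=\{\psi_\tau=u_1-\tau\}.
\end{equation}

We need only one property of $d_p$, which is part of its construction \cite{Dar15,DNL20,Gup25}. For $i=0,1$, let $f_i^j$ be smooth functions decreasing to $u_i\in\cE^p(X,\theta)$, and let $(u_t^j)$ be the geodesic with endpoints $u_i^j=P_\theta(f_i^j)$. Then
\begin{equation}\label{eq: def dp}
d_p^p(u_0,u_1)=\lim_{j\to\infty}\int_X|\dot u_0^j|^p\,\theta_{u_0^j}^n.
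\end{equation}

The Monge-Amp\`ere energy enters our arguments only through the next lemma.

\begin{lemma}\label{lem: energy}
Let $(u_t)$ and $(v_t)$ be geodesics in $\cE$ with $u_0=v_0$ and $v_1-u_1$ bounded. Then for $s\in(0,1)$,
\[
\int_X(v_s-u_s)\,\theta_{u_s}^n\geq s\int_X(v_1-u_1)\,\theta_{v_1}^n.
\]
\end{lemma}

\begin{proof}
Suppose first that the endpoints have minimal singularities. The Monge-Amp\`ere energy $E$ is affine along both geodesics \cite[Theorem 3.12]{DDL18a}. It also satisfies
\[
\int_X(v-u)\theta_v^n\leq E(v)-E(u)\leq\int_X(v-u)\theta_u^n
\]
for potentials $u,v$ with minimal singularities \cite[Section 2]{DDL18b}. Thus
\[
\int_X(v_s-u_s)\theta_{u_s}^n\geq E(v_s)-E(u_s)=s\big(E(v_1)-E(u_1)\big)\geq s\int_X(v_1-u_1)\theta_{v_1}^n.
\]
In general, replace each endpoint by its maximum with $V_\theta-j$. The resulting geodesics decrease to $(u_t)$ and $(v_t)$, and they differ from each other by at most $\sup|v_1-u_1|$. We conclude by (P5).
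\end{proof}

\section{The measure-valued velocity}

\subsection{Contact densities}
Let $w\leq u$ be in $\cE$. By (P2), there is a Borel function $\rho(w|u):X\to[0,1]$, unique $\theta_u^n$-almost everywhere, with
\[
\one_{\{w=u\}}\theta_w^n=\rho(w|u)\,\theta_u^n.
\]

\begin{lemma}\label{lem: density}
Let $u,v,w\in\cE$ with $v,w\leq u$. The following hold, where relations between densities are meant $\theta_u^n$-almost everywhere.
\begin{enumerate}
\item[(a)] $\rho(w|u)=0$ on $\{w<u\}$, and $\rho(w|u)=1$ on any plurifine open Borel subset of $\{w=u\}$. If $w\leq v$, then $\rho(w|u)\leq\rho(v|u)$.
\item[(b)] If $w^j\leq u^j$ are $\theta$-psh and decrease to $w$ and $u$, then
\[
\limsup_j\theta_{w^j}^n(w^j=u^j)\leq\theta_w^n(w=u).
\]
If moreover $u^j=u$ for all $j$, then $\rho(w^j|u)\searrow\rho(w|u)$.
\item[(c)] If $\min(v,w)\in\cE$, then
\[
\rho(\max(v,w)|u)+\rho(\min(v,w)|u)=\rho(v|u)+\rho(w|u).
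\]
\item[(d)] On $\{v=w=u\}$ we have $2\rho\big(\tfrac{v+w}2\big|u\big)^{1/n}\geq\rho(v|u)^{1/n}+\rho(w|u)^{1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (P1) and (P2). For (b), we use (P5) to get, for $A>0$,
\[
\theta_{w^j}^n(w^j=u^j)\leq\int_Xe^{A(w^j-u^j)}\theta_{w^j}^n\longrightarrow\int_Xe^{A(w-u)}\theta_w^n,
\]
and we let $A\to\infty$. The second assertion of (b) then follows from the monotonicity in (a).

The identity in (c) holds on $\{v<w\}$ and on $\{w<v\}$ by (P1). On $\{v=w\}$ the four contact sets coincide, and Lemma \ref{lem: valuation} applies. For (d), expand $\theta_{(v+w)/2}^n$ by multilinearity and apply (P3) to each term, with $\mu=\theta_u^n$.
\end{proof}

\subsection{Construction of the velocity}\label{sec: construction}
Fix a geodesic $(u_t)$ in $\cE$. For $I=[\alpha,\beta]$, where $\alpha=\beta$ is allowed, let $\sigma_I(r)=\max(\alpha r,\beta r)$. By \eqref{eq: wI}, \eqref{eq: Legendre} and the minimax theorem,
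\[
w_t^I=\max_{\tau\in I}\inf_{0<s<1}\big(u_s+\tau(t-s)\big)=\inf_{0<s<1}\big(u_s+\sigma_I(t-s)\big).
\]
The function $u_{\re\zeta}(x)+\sigma_I(\re z-\re\zeta)$ is $\theta$-psh in $(x,z,\zeta)$ and does not depend on the imaginary part of $\zeta$. Hence $(w_t^I)$ is a subgeodesic, by Kiselman's principle. It lies in $\cE$ and below $(u_t)$, because $\psi_\alpha+t\alpha\leq w_t^I\leq u_t$. Moreover, $w_t^I$ increases with $I$ and is concave and $1$-Lipschitz in $(\alpha,\beta)$.

Now fix $t\in(0,1)$. The concave function $\tau\mapsto\psi_\tau(x)+t\tau$ has maximum $u_t(x)$, attained exactly on $J_t(x)$. Therefore
\begin{equation}\label{eq: cases}
w_t^I=
\begin{cases}
u_t&\text{on }\{J_t\cap I\neq\emptyset\},\\
\psi_\alpha+t\alpha<u_t&\text{on }\{\dot u_t^+<\alpha\},\\
\psi_\beta+t\beta<u_t&\text{on }\{\dot u_t^->\beta\}.
\end{cases}
\end{equation}
For $\alpha\leq\gamma\leq\beta$, the same concavity gives
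\begin{equation}\label{eq: max min}
\max\big(w_t^{[\alpha,\gamma]},w_t^{[\gamma,\beta]}\big)=w_t^{[\alpha,\beta]},\qquad
\min\big(w_t^{[\alpha,\gamma]},w_t^{[\gamma,\beta]}\big)=\psi_\gamma+t\gamma.
\end{equation}
The set $\{\dot u_t^+<\alpha\}=\bigcup_{s>t}\{u_s<u_t+(s-t)\alpha\}$ is plurifine open, and so is $\{\dot u_t^->\beta\}$.

\begin{prop}\label{prop: existence}
There is an essentially unique measurable family of probability measures $\nu_{t,x}$ satisfying \eqref{eq: def nu}. For $\theta^n_{u_t}$-almost every $x$, the measure $\nu_{t,x}$ is carried by $J_t(x)$, and
\begin{equation}\label{eq: BM}
2\,\nu_{t,x}\Big(\frac{I+I'}2\Big)^{1/n}\geq\nu_{t,x}(I)^{1/n}+\nu_{t,x}(I')^{1/n}
\end{equation}
for all compact intervals $I,I'$ meeting $J_t(x)$.
\end{prop}

\begin{proof}
Uniqueness is clear. Write $\rho^I=\rho(w_t^I|u_t)$. The set
\begin{equation}\label{eq: N}
N:=\big\{\gamma\in\bR:\ \theta_{u_0}^n(u_t-u_0=t\gamma)+\theta_{u_1}^n(u_1-u_t=(1-t)\gamma)>0\big\}
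\end{equation}
is countable. If $\gamma\notin N$, then \eqref{eq: rooftop} shows that $\theta_{\psi_\gamma}^n(\psi_\gamma+t\gamma=u_t)=0$. By \eqref{eq: max min} and Lemma \ref{lem: density}(c), it follows that
\begin{equation}\label{eq: additive}
\rho^{[\alpha,\beta]}=\rho^{[\alpha,\gamma]}+\rho^{[\gamma,\beta]},\qquad\alpha\leq\gamma\leq\beta,\quad\gamma\notin N.
\end{equation}

Choose a translate $D$ of $\bQ$ disjoint from $N$. Call a compact interval \emph{admissible} if its endpoints lie in $D$. By Lemma \ref{lem: density}(a), (d) and the concavity of $w_t^I$ in $I$, there is a $\theta_{u_t}^n$-null set outside which the following hold for all admissible intervals:
\begin{itemize}
\item the additivity \eqref{eq: additive};
\item $\rho^I(x)=0$ if $I$ misses $J_t(x)$, and $\rho^I(x)=1$ if the interior of $I$ contains $J_t(x)$;
\item $2\rho^{(I+I')/2}(x)^{1/n}\geq\rho^I(x)^{1/n}+\rho^{I'}(x)^{1/n}$ if $I$ and $I'$ meet $J_t(x)$.
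\end{itemize}
For such $x$ and $\gamma\in D$, let $F_x(\gamma)=\rho^{[\alpha,\gamma]}(x)$, where $\alpha\in D$ is smaller than $\gamma$ and $\dot u_t^-(x)$. This does not depend on $\alpha$. The function $F_x$ is nondecreasing, equals $0$ to the left of $J_t(x)$, and equals $1$ to its right. The right-continuous regularization of $F_x$ is thus the distribution function of a probability measure $\nu_{t,x}$ on $J_t(x)$, measurable in $x$.

Let $I$ be any compact interval, and let admissible intervals $I_k$ decrease to $I$ while containing it in their interiors. By construction, $\nu_{t,x}(I)=\lim_k\rho^{I_k}(x)$. This gives \eqref{eq: BM}. Since $w_t^{I_k}\searrow w_t^I$, it also gives \eqref{eq: def nu}, by Lemma \ref{lem: density}(b).
\end{proof}

The passage from \eqref{eq: BM} to the density is a one-dimensional case of a theorem of Borell \cite{Bor75}. We include the short argument.

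\begin{proof}[Proof of Theorem \ref{thm: main}(i)]
Fix $x$ as in Proposition \ref{prop: existence}, with $J_t(x)=[a,b]$ and $a<b$. If $\nu_{t,x}$ had an atom of mass $\delta$ at $c$, then \eqref{eq: BM} would give mass at least $2^{-n}\delta$ to each point $(c+c')/2$, $c'\in[a,b]$, which is absurd. So the distribution function $F$ of $\nu_{t,x}$ is continuous. By \eqref{eq: BM}, the function $(F(\beta)-F(\alpha))^{1/n}$ is concave on $\{a\leq\alpha\leq\beta\leq b\}$.

If $n=1$, both $F$ and $1-F$ are concave on $[a,b]$, so $\nu_{t,x}$ is uniform. Let $n\geq2$. Since $F^{1/n}$ is continuous and concave on $[a,b]$, the function $F$ is absolutely continuous and has a finite right derivative $g$ on $(a,b)$. Take $\tau_0,\tau_1\in(a,b)$ and put $k_i=g(\tau_i)^{1/(n-1)}$. For $r\in(0,1)$, let $\tau_r=(1-r)\tau_0+r\tau_1$ and $k_r=(1-r)k_0+rk_1$. The interval $[\tau_i,\tau_i+\e k_i]$ has mass $\e k_i^n+o(\e)$. Applying concavity to these two intervals and letting $\e\to0$ gives $k_rg(\tau_r)\geq k_r^n$, so $g(\tau_r)^{1/(n-1)}\geq k_r$. Thus $g^{1/(n-1)}$ is concave. As $g$ is not identically zero, it is positive on $(a,b)$, and the support is $[a,b]$.
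\end{proof}

\subsection{The average of the velocity}
The measure $\nu$ can be read off from the endpoints.

\begin{prop}\label{prop: average}
For $t\in(0,1)$, the measure $\nu=\int_X\nu_{t,x}\,\theta_{u_t}^n(x)$ satisfies, for all $\tau\in\bR$,
\[
\nu([\tau,\infty))=\theta_{\psi_\tau}^n(\psi_\tau=u_0),\qquad\nu((-\infty,\tau])=\theta_{\psi_\tau}^n(\psi_\tau=u_1-\tau).
\]
\end{prop}

\begin{proof}
Since $w_t^I\in\cE$, it follows from \eqref{eq: def nu}, \eqref{eq: cases} and (P1) that
\[
\nu([\alpha,\beta])=1-\theta_{\psi_\alpha}^n(\dot u_t^+<\alpha)-\theta_{\psi_\beta}^n(\dot u_t^->\beta).
\]
In particular $\theta_{\psi_\beta}^n(\dot u_t^->\beta)\leq1-\nu([-\beta,\beta])\to0$ as $\beta\to+\infty$. Hence
\[
\nu([\alpha,\infty))=\theta_{\psi_\alpha}^n(\dot u_t^+\geq\alpha).
\]
By \eqref{eq: level sets}, the set $\{\dot u_t^+\geq\alpha\}$ contains $\{\psi_\alpha=u_0\}$. By \eqref{eq: rooftop}, \eqref{eq: level sets} and convexity in $t$, the $\theta_{\psi_\alpha}^n$-measure of the difference of these sets is at most
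\[
\theta_{u_1}^n(\dot u_1\leq\alpha\leq\dot u_t^+)\leq\theta_{u_1}^n(u_1-u_t=(1-t)\alpha).
\]
This proves the first formula outside the countable set \eqref{eq: N}. Both of its sides are left-continuous in $\tau$, the right-hand side by Lemma \ref{lem: density}(b), so it holds for all $\tau$. Reversing time reflects $\nu$ and gives the second formula.
\end{proof}

\section{The conservation law}

We now show that the contact densities of all subgeodesics below $(u_t)$ are transported by one and the same measure on $X\times X$.

\begin{prop}\label{prop: transport}
Let $(u_r)$ be a geodesic in $\cE$ and $0<s<t\leq1$. There is a probability measure $\pi$ on $X\times X$, with marginals $\theta_{u_s}^n$ and $\theta_{u_t}^n$, such that
\begin{equation}\label{eq: transport}
\int_{X\times X}\rho(w_s|u_s)(x)\,f(y)\,d\pi(x,y)\leq\int_X\rho(w_t|u_t)\,f\,\theta_{u_t}^n
\end{equation}
for every subgeodesic $(w_r)$ in $\cE$ lying below $(u_r)$ and every Borel function $f\geq0$.
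\end{prop}

\begin{proof}
After restricting to $[0,t]$ and rescaling time, we may assume that $t=1$.

\medskip
\noindent\underline{Step 1}: \emph{differentiating in the boundary data.}
For a bounded quasi-continuous Borel function $f$, let $(u_r^f)$ be the geodesic from $u_0$ to $P_\theta(u_1+f)$. The map $f\mapsto u_s^f$ is nondecreasing and concave, and it satisfies $u_s^0=u_s$ and $u_s^{f+c}=u_s^f+sc$ for $c\in\bR$. On $\{u_s>-\infty\}$, the quotients below therefore lie between $\inf f$ and $\sup f$ and increase as $\e\searrow0$. We define
\[
Qf:=\lim_{\e\searrow0}\frac{u_s^{\e f}-u_s}{s\e}.
\]
The operator $Q$ is nondecreasing, and we have pointwise
\[
Q0=0,\qquad Q(f+c)=Qf+c,\qquad Q(f+g)\geq Qf+Qg.
\]
Lemma \ref{lem: energy} and \eqref{eq: orthogonality} give
\[
\int_X\frac{u_s^{\e f}-u_s}{s\e}\,\theta_{u_s}^n\geq\int_Xf\,\theta_{P_\theta(u_1+\e f)}^n.
\]
Since $|P_\theta(u_1+\e f)-u_1|\leq\e\sup|f|$, we can let $\e\to0$ by (P5), and we get $\int_XQf\,\theta_{u_s}^n\geq\int_Xf\,\theta_{u_1}^n$. The same holds for $-f$, while $Qf+Q(-f)\leq0$. Hence
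\begin{equation}\label{eq: Q mass}
\int_XQf\,\theta_{u_s}^n=\int_Xf\,\theta_{u_1}^n.
\end{equation}

\medskip
\noindent\underline{Step 2}: \emph{the measure $\pi$.}
By superadditivity and \eqref{eq: Q mass}, for each pair $f,g$ we have $Q(f+g)=Qf+Qg$ $\theta_{u_s}^n$-almost everywhere. So for almost every $x$, the map $f\mapsto Qf(x)$ is additive on a fixed countable dense subgroup of $C^0(X)$. This map is $1$-Lipschitz, because it is monotone and commutes with adding constants. It is thus a positive linear form on $C^0(X)$, given by a probability measure $q_x$ that depends measurably on $x$. Set
\[
d\pi(x,y):=dq_x(y)\,\theta_{u_s}^n(x).
\]
The first marginal of $\pi$ is $\theta_{u_s}^n$, and the second is $\theta_{u_1}^n$ by \eqref{eq: Q mass}.

\medskip
\noindent\underline{Step 3}: \emph{comparison on the contact set.}
The geodesic from $w_0$ to $w_1$ lies between $(w_r)$ and $(u_r)$. By Lemma \ref{lem: density}(a), we may therefore assume that $(w_r)$ is a geodesic. Let $Q'$ be the operator that Step 1 attaches to it, and let $C=\{w_s=u_s>-\infty\}$. Since $w_s^g\leq u_s^g$ for every bounded quasi-continuous Borel function $g$, we have
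\begin{equation}\label{eq: Q comparison}
Q'g\leq Qg\quad\text{on } C.
\end{equation}

It suffices to prove \eqref{eq: transport} for continuous $f\geq0$. For $A>0$ put
\[
h:=\max\big(f+A(w_1-u_1),0\big),
\]
with $h=0$ on $\{w_1=-\infty\}$. This function is quasi-continuous, and $0\leq h\leq f$. If $0<\e A<1$, then $v_r=(1-\e A)u_r+\e Aw_r$ is a subgeodesic with $v_0\leq u_0$, and $v_1\leq u_1+\e(h-f)$ outside a pluripolar set. Thus $u_s^{\e(h-f)}\geq v_s$. As $v_s=u_s$ on $C$, we obtain $Q(h-f)\geq0$ on $C$. Using superadditivity twice, and then \eqref{eq: Q comparison}, we find
\[
Qf\leq Qh\leq-Q(-h)\leq-Q'(-h)\quad\text{on } C.
\]
The function $-Q'(-h)$ is nonnegative on all of $\{w_s>-\infty\}$. So \eqref{eq: Q mass}, applied to the geodesic $(w_r)$, yields
\[
\int_CQf\,\theta_{w_s}^n\leq-\int_XQ'(-h)\,\theta_{w_s}^n=\int_Xh\,\theta_{w_1}^n.
\]
The first integral is the left-hand side of \eqref{eq: transport}. As $A\to\infty$, the last one tends to $\int_{\{w_1=u_1\}}f\,\theta_{w_1}^n$, which is the right-hand side.
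\end{proof}

Between two interior times the inequality can be used in both directions, and this forces equality of the densities.

\begin{theorem}\label{thm: densities}
In Proposition \ref{prop: transport}, suppose that $t<1$. Then, for every subgeodesic $(w_r)$ in $\cE$ lying below $(u_r)$,
\[
\rho(w_s|u_s)(x)=\rho(w_t|u_t)(y)\quad\text{for $\pi$-almost every }(x,y).
\]
\end{theorem}

\begin{proof}
Write $\rho_r=\rho(w_r|u_r)$. Applying Proposition \ref{prop: transport} to the reversed geodesic gives a measure $\pi'$ for which \eqref{eq: transport} holds with $s$ and $t$ exchanged. Taking $f=1$ in both inequalities, we see that $\int_X\rho_s\theta_{u_s}^n=\int_X\rho_t\theta_{u_t}^n$. Each inequality thus compares two measures of the same total mass, and so is an equality for all $f$. The choice $f=\rho_t$ gives $\int\rho_s(x)\rho_t(y)\,d\pi=\int_X\rho_t^2\,\theta_{u_t}^n$. Consequently
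\[
\int_{X\times X}\big(\rho_s(x)-\rho_t(y)\big)^2d\pi=\int_X\rho_s^2\,\theta_{u_s}^n-\int_X\rho_t^2\,\theta_{u_t}^n.
\]
The same computation with $\pi'$ shows that the right-hand side is nonpositive. Hence both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(ii) and Theorem \ref{thm: conservation}]
Apply Theorem \ref{thm: densities} to the subgeodesics $(w_r^I)$, where $I$ has rational endpoints. By \eqref{eq: def nu}, for $\pi$-almost every $(x,y)$ the measures $\nu_{s,x}$ and $\nu_{t,y}$ agree on all such intervals, so they are equal. By Theorem \ref{thm: main}(i), their supports $J_s(x)$ and $J_t(y)$ are then equal $\pi$-almost everywhere. Since the marginals of $\pi$ are $\theta_{u_s}^n$ and $\theta_{u_t}^n$, Theorem \ref{thm: conservation} follows.
\end{proof}

\section{Geodesic distance}

\subsection{The distance formula}

\begin{proof}[Proof of Theorem \ref{thm: main}(iii)]
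We must show that $d_p^p(u_0,u_1)=\int_\bR|\tau|^pd\nu$. Take $f_i^j$ and $(u_t^j)$ as in \eqref{eq: def dp}. After subtracting a common constant we may assume that $f_i^j\leq0$, so that $u_i\leq u_i^j\leq V_\theta$. Let $\psi_\tau^j$ and $\nu^j$ be attached to $(u_t^j)$. Then $u_i^j\searrow u_i$ and $\psi_\tau^j\searrow\psi_\tau$.

We first check that $\nu^j$ is the law of $\dot u_0^j$. Since $\psi_\tau^j\leq u_0^j\leq f_0^j$, we get from \eqref{eq: orthogonality} and \eqref{eq: DNT} that
\[
\theta_{u_0^j}^n(\psi_\tau^j=u_0^j)=\theta_{u_0^j}^n(\psi_\tau^j=f_0^j)=\theta_{\psi_\tau^j}^n(\psi_\tau^j=f_0^j)\leq\theta_{\psi_\tau^j}^n(\psi_\tau^j=u_0^j).
\]
The reverse inequality is (P2). By \eqref{eq: level sets} and Proposition \ref{prop: average}, this means that $\theta_{u_0^j}^n(\dot u_0^j\geq\tau)=\nu^j([\tau,\infty))$. In view of \eqref{eq: def dp}, it remains to prove that $\int|\tau|^pd\nu^j\to\int|\tau|^pd\nu$.

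Proposition \ref{prop: average} and Lemma \ref{lem: density}(b) give
\[
\limsup_j\nu^j([\tau,\infty))\leq\nu([\tau,\infty)),\qquad\limsup_j\nu^j((-\infty,\tau])\leq\nu((-\infty,\tau]).
\]
So both tails converge whenever $\tau$ is not an atom of $\nu$. To dominate them, let $\tau>0$ and $\varphi=\frac12(u_0^j+V_\theta)-\frac\tau3$. Outside a pluripolar set,
\[
\{\psi_\tau^j=u_0^j\}\subset\{u_0^j\leq V_\theta-\tau\}\subset\{u_0<\varphi\}\subset\{u_0<V_\theta-\tau/3\}.
\]
As $\theta_{u_0^j}^n\leq2^n\theta_\varphi^n$, the comparison principle (P4) yields
\[
\nu^j([\tau,\infty))\leq2^n\,\theta_{u_0}^n(u_0<V_\theta-\tau/3).
\]
The same bound holds for $\nu^j((-\infty,-\tau])$, with $u_1$ in place of $u_0$. These bounds are integrable against $\tau^{p-1}d\tau$ on $(0,\infty)$, because $u_0,u_1\in\cE^p(X,\theta)$. Dominated convergence finishes the proof.
\end{proof}

In a K\"ahler class, the convergence $\nu^j\to\nu$ shows that $\nu$ is the law of the rise of \cite{Lem22}. Theorem \ref{thm: main} thus expresses the rise in terms of the geodesic itself.

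For the next result, set
\[
c_{n,p}:=\min_{0\leq\lambda\leq2}\int_0^1|1-\lambda r|^p\,nr^{n-1}\,dr>0.
\]
For instance, $c_{n,1}=2^{1/(n+1)}-1$ and $c_{n,2}=(n+1)^{-2}$.

\begin{corollary}\label{cor: sharp}
Let $u_0,u_1\in\cE^p(X,\theta)$. The number $M_p=\int_X\max(|\dot u_t^-|,|\dot u_t^+|)^p\,\theta_{u_t}^n$ is independent of $t\in(0,1)$, and
\[
c_{n,p}\,M_p\leq d_p^p(u_0,u_1)\leq M_p.
\]
For all $n$ and $p$, both constants are attained on $\mathbb P^n$.
\end{corollary}

\begin{proof}
The first assertion and the upper bound follow from Theorems \ref{thm: conservation} and \ref{thm: main}. For the lower bound we argue pointwise. Let $J_t(x)=[a,b]$. We may assume that $a<b$ and, by symmetry, that $|a|\leq b$. By Theorem \ref{thm: main}(i), the function $g(\tau)/(b-\tau)^{n-1}$ is nondecreasing on $(a,b)$. Hence $\nu_{t,x}$ is an average of the probability measures
\[
n(b-a')^{-n}(b-\tau)^{n-1}\one_{[a',b]}(\tau)\,d\tau,\qquad a\leq a'<b.
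\]
The $p$-th absolute moment of such a measure is $b^p\int_0^1|1-\lambda r|^pnr^{n-1}dr$, where $\lambda=(b-a')/b\leq2$. Thus $\int|\tau|^pd\nu_{t,x}\geq c_{n,p}b^p$. The upper bound is attained when $u_1=u_0+1$, and the lower bound in Example \ref{ex: body}.
\end{proof}

\subsection{Validity of the classical formula}
Let $(u_t)$ be a geodesic in $\cE$. For $i=0,1$, let $m_i$ be the law of $\dot u_i$ under $\theta_{u_i}^n$. Let $m^\pm$ be the law of $\dot u_t^\pm$ under $\theta_{u_t}^n$, for any $t\in(0,1)$. For probability measures on $[-\infty,\infty]$, write $m\preceq m'$ if $m([\tau,\infty])\leq m'([\tau,\infty])$ for all $\tau$.

\begin{lemma}\label{lem: order}
We have $m_1\preceq m^-\preceq\nu\preceq m^+\preceq m_0$. If $m^+=\nu$ or $m^-=\nu$, then for every $t\in(0,1)$ the derivative $\dot u_t$ exists $\theta_{u_t}^n$-almost everywhere and has law $\nu$.
\end{lemma}

\begin{proof}
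The two middle inequalities hold because $\nu_{t,x}$ is carried by $J_t(x)$. For the last one, let $I=[\tau,\beta]$ and $w_r=(1-\e)u_r+\e w_r^I$, with $0<\e<1$. Note that $w_0^I=\psi_\tau$. Proposition \ref{prop: transport} for the reversed geodesic, with $f=1$, gives the second inequality in
\[
(1-\e)^n\,\theta_{u_t}^n(J_t\cap I\neq\emptyset)\leq\theta_{w_t}^n(w_t=u_t)\leq\theta_{w_0}^n(w_0=u_0)\leq\theta_{u_0}^n(\dot u_0\geq\tau).
\]
The first comes from \eqref{eq: cases} and multilinearity, and the third from (P2) and \eqref{eq: level sets}. Letting $\e\to0$ and $\beta\to\infty$, we get $m^+\preceq m_0$. Reversing time gives $m_1\preceq m^-$.

Suppose that $m^+=\nu$. The inequality $\int\arctan\tau\,d\nu_{t,x}(\tau)\leq\arctan\dot u_t^+(x)$ becomes an equality after integration against $\theta_{u_t}^n$. So for almost every $x$, $\nu_{t,x}$ is the Dirac mass at $\dot u_t^+(x)$. By Theorem \ref{thm: main}(i), $J_t(x)$ is then a point. The case $m^-=\nu$ is symmetric.
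\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
If $\dot u_s^-=\dot u_s^+$ almost everywhere at one interior time, Theorem \ref{thm: conservation} gives the same at every interior time $t$. Then $\nu_{t,x}$ is the Dirac mass at $\dot u_t(x)$, and Theorem \ref{thm: main}(iii) reduces to \eqref{eq: classical}. The converse holds by definition.

The integrals in (1) converge. Indeed, the positive part of $\dot u_0$ is integrable since $\dot u_0\leq u_1-u_0\leq V_\theta-u_0+\sup_Xu_1$, and its negative part is integrable since $\nu\preceq m_0$. The same reasoning applies to $\dot u_1$.

If (1) holds, the measures $m_1\preceq m_0$ have the same mean and hence coincide. All five measures in Lemma \ref{lem: order} are then equal, which gives (2). Adding $c$ to $u_1$ translates both $\dot u_t$ and $\nu$ by $c$, so (2) implies (3) by Theorem \ref{thm: main}(iii). Finally, (3) gives $\int|\tau+c|^pdm_0=\int|\tau+c|^pdm_1<\infty$ for all $c$. As $c\to+\infty$,
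\[
\frac{|\tau+c|^p-c^p}{p\,c^{p-1}}\longrightarrow\tau,
\]
and for $c\geq1$ this quotient is bounded in absolute value by $|\tau|(1+|\tau|)^{p-1}$. Dominated convergence gives (1).
\end{proof}

We denote by $\cH^k$ the $k$-dimensional Hausdorff measure.

\begin{corollary}\label{cor: Hausdorff}
Let $(u_t)$ be a geodesic in $\cE$. The mass $\theta_{u_t}^n(\dot u_t^-<\dot u_t^+)$ is independent of $t\in(0,1)$, and for almost every $t$ the set $\{\dot u_t^-<\dot u_t^+\}$ has $\sigma$-finite $\cH^{2n-1}$ measure.

In particular, suppose that $u_0,u_1\in\cE^p(X,\theta)$ and that, for a set of times $t$ of positive Lebesgue measure, $\theta_{u_t}^n$ vanishes on all sets of finite $\cH^{2n-1}$ measure. Then \eqref{eq: classical} holds at every $t\in(0,1)$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm: conservation} and \ref{thm: criterion}, only the $\sigma$-finiteness needs a proof. Write $\theta=dd^c\phi$ on a coordinate ball $\Omega$. The function $U(x,t)=\phi(x)+u_t(x)$ is subharmonic on $\Omega\times(0,1)\subset\bR^{2n+1}$; let $\mu$ be its Riesz measure. Let $S$ be the set of points $a=(x,t)$ at which $\kappa(a):=\dot u_t^+(x)-\dot u_t^-(x)$ is positive.

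For $a\in S$, convexity gives $U(x,t+h)+U(x,t-h)-2U(a)\geq\kappa(a)|h|$. Combine this with the submean inequality on each slice $\{t+h=\text{const}\}$ of the ball $B(a,r)$. We find that the mean of $U$ over this ball is at least $U(a)+c\,\kappa(a)r$, with $c=c(n)>0$. By Jensen's formula, the same mean is at most
\[
U(a)+C(n)\int_0^r\mu(B(a,\varrho))\,\varrho^{-2n}\,d\varrho.
\]
Hence $\limsup_{r\to0}r^{-2n}\mu(B(a,r))>0$ at every $a\in S$. By the density theorem \cite[Theorem 6.9]{Mat95}, $S$ has $\sigma$-finite $\cH^{2n}$ measure. By Eilenberg's inequality \cite[Theorem 7.7]{Mat95}, almost every time slice of $S$ has $\sigma$-finite $\cH^{2n-1}$ measure.
\end{proof}

\subsection{Examples}
Let $X=\mathbb P^n$, with the Fubini-Study form $\theta=\frac12dd^c\log(1+|z|^2)$; here $dd^c$ is normalized so that the volume is one. Let $\Sigma\subset\bR^n$ be the standard simplex and $y=(\log|z_1|,\dots,\log|z_n|)$. A continuous convex function $\xi$ on $\Sigma$ defines the bounded $\theta$-psh function
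\[
\sup_{q\in\Sigma}\big(\langle q,y\rangle-\xi(q)\big)-\tfrac12\log(1+|z|^2).
\]
Its Monge-Amp\`ere measure is torus invariant, and its image under $y$ is the image under $\nabla\xi$ of the uniform probability measure on $\Sigma$. Geodesics correspond to affine segments $t\mapsto\xi_t$; see \cite{Gue14}. The two examples below are in the spirit of those of Lempert and Darvas quoted in the introduction.

\begin{example}\label{ex: body}
Let $K\subset\Sigma$ be a convex body, let $\ell$ be a nonconstant affine function, and put $\xi_t={\rm dist}(\cdot,K)^2-t\ell$. Then $\theta_{u_t}^n$ gives mass $|K|/|\Sigma|$ to the torus $T_t=\{y=-t\nabla\ell\}$. By the formula at the start of Section \ref{sec: construction}, $w_t^{[\alpha,\beta]}$ corresponds to
\[
\xi_t+\max\big(0,\ t(\ell-\beta),\ (1-t)(\alpha-\ell)\big).
\]
It follows that $\nu_{t,x}(I)=|K\cap\ell^{-1}(I)|/|K|$ for $x\in T_t$.

Every density $g$ allowed by Theorem \ref{thm: main}(i) arises in this way. For $n\geq2$, take for $K$ an affine copy of the body of revolution $\{(\tau,q'):|q'|\leq g(\tau)^{1/(n-1)}\}$ over the support of $g$, with $\ell=\tau$. If $K=\Sigma$ and $\ell=1-\lambda(q_1+\dots+q_n)$ with $0<\lambda\leq2$, then
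\[
M_p=1,\qquad d_p^p(u_0,u_1)=\int_0^1|1-\lambda r|^p\,nr^{n-1}dr.
\]
So $c_{n,p}$ is attained. When $n=1$ the set $T_t$ is a circle, so finite $\cH^{2n-1}$ measure cannot be replaced by zero $\cH^{2n-1}$ measure in Corollary \ref{cor: Hausdorff}.
\end{example}

\begin{example}\label{ex: endpoint}
Let $n=1$ and $\xi_t(q)=t(q^2-c)$. For $t>0$, the derivative $\dot u_t$ exists and has the law of $c-q^2$, with $q$ uniform on $[0,1]$. The measure $\theta_{u_0}$ is carried by the unit circle, on which $\dot u_0=c$. For $c=0$, the integral $\int_X|\dot u_t|^p\theta_{u_t}$ equals $1/(2p+1)$ for $t>0$ and vanishes at $t=0$. Thus Theorem \ref{thm: conservation} does not extend to the endpoints.

For $c=1/4$ we have $\int_0^1|c-q^2|\,dq=c$. In this case \eqref{eq: classical} holds with $p=1$ at all $t\in[0,1]$, although condition (1) of Theorem \ref{thm: criterion} fails.
\end{example}

\section{Monge-Amp\`ere measures on contact sets}

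The last assertion of Proposition \ref{prop: contact} comes from a local fact, obtained by combining known results. On $\bC^n$, normalize the Lebesgue measure $dV$ so that $(dd^cv)^n=\det(v_{j\bar k})\,dV$ for smooth $v$.

\begin{lemma}\label{lem: ac}
Let $v,w$ be bounded psh functions on a ball. If $(dd^cv)^n\geq f\,dV$ with $f\geq0$, then $(dd^cw)^n\geq\one_{\{w=v\}}f\,dV$.
\end{lemma}

\begin{proof}
Let $H_v$ and $H_w$ be the densities of the absolutely continuous parts of the complex Hessians of $v$ and $w$. Fix a positive Hermitian matrix $M$ with $\det M=1$. Applying (P3) to $v$ and $n-1$ copies of a Hermitian quadratic form, and taking absolutely continuous parts, gives $\tr(MH_v)\geq nf^{1/n}$ almost everywhere.

We now use a theorem of Ambrosio, Ponce and Rodiac \cite[Theorem 1.1]{APR20}: if the Laplacian of a locally integrable function is a measure, then its absolutely continuous part vanishes almost everywhere on each level set of the function. Applied to $v-w$ after a linear change of coordinates, it gives $\tr(MH_w)=\tr(MH_v)$ almost everywhere on $\{w=v\}$. Taking the infimum over a countable dense set of matrices $M$, we obtain $\det H_w\geq f$ almost everywhere on $\{w=v\}$.

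Finally, the complex Hessians of the standard regularizations $w_\e\searrow w$ converge to $H_w$ almost everywhere. Fatou's lemma and the Bedford-Taylor convergence theorem give $(dd^cw)^n\geq\det H_w\,dV$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: contact}]
Assume (a), and let $u_s=v$. If $s=0$, then \eqref{eq: level sets} and Proposition \ref{prop: average} give
\[
m_0([\tau,\infty))=\theta_{u_0}^n(\psi_\tau=u_0)=\theta_{\psi_\tau}^n(\psi_\tau=u_0)=\nu([\tau,\infty)).
\]
So $m_0=\nu$, and (b) follows from Lemma \ref{lem: order}. The case $s=1$ is symmetric. If $0<s<1$, then \eqref{eq: def nu} shows that, for almost every $x$, $\nu_{s,x}(I)\in\{0,1\}$ for all intervals $I$ with rational endpoints. Hence $\nu_{s,x}$ is a Dirac mass, and (b) follows from Theorem \ref{thm: main}(i) and (ii).

Assume (b), and let $w\leq v$ be $\theta$-psh. By (P1), replacing $w$ with $\max(w,v-1)$ changes neither side of the identity in (a), so we may assume that $w\in\cE$. For the geodesic from $u_0=v$ to $u_1=w$ we have $\psi_0=w$. Therefore
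\[
\theta_v^n(w=v)=m_0([0,\infty))=\nu([0,\infty))=\theta_w^n(w=v).
\]
Together with (P2), this proves (a).

Finally, let $\theta_v^n=f\omega^n$ and let $w\leq v$ be $\theta$-psh. On small balls in the ample locus, apply Lemma \ref{lem: ac} to $\max(v,V_\theta-k)$ and $\max(w,V_\theta-k)$, after adding a local potential of $\theta$. By (P1), this gives $\theta_w^n\geq f\omega^n$ on $\{w=v>V_\theta-k\}$. Letting $k\to\infty$ and using (P2), we obtain (a).
\end{proof}

\end{document}
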